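\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\dbar}{\overline\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf A Short Proof of Point Separation for Bergman Metrics with
Non-positive Constant Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
We give a short proof of a theorem of Huang and Li: on a Stein manifold whose
Bergman metric has constant holomorphic sectional curvature $c\le 0$, the
square-integrable holomorphic forms of top degree separate points. For $c<0$
the proof uses an explicit formula for the Bergman kernel and the standard
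$L^2$ estimate for $\dbar$ with a smooth weight. The case $c=0$ is excluded by
Liouville's theorem, on every complex manifold, Stein or not. Neither Calabi's
rigidity and extension theorems nor the moment problem is needed.
\end{abstract}

\section{Introduction}

The Bergman metric, which Kobayashi \cite{Ko} carried over from domains to
complex manifolds, is built from global data. Its local geometry can therefore
determine the manifold. The model result is due to Lu \cite{Lu}: the ball
$\BB^n$ is, up to biholomorphism, the only bounded domain in $\CC^n$ whose
Bergman metric is complete and of constant holomorphic sectional curvature.

Let $M$ be a connected complex manifold of dimension $n\ge1$, and let $A^2(M)$
be its space of square-integrable holomorphic $n$-forms. This space
\emph{separates points} if, whenever $p\ne q$, one of its elements vanishes at
$p$ but not at $q$. Following work of Dong and Wong \cite{DW1,DW2}, Huang and
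Li \cite{HL1} removed completeness from Lu's theorem for Stein manifolds whose
Bergman space separates points. In \cite{HL2} they showed that in non-positive
curvature this last hypothesis is automatic.

\begin{theorem}[Huang--Li]\label{main}
Suppose that the Bergman metric of a Stein manifold $M$ exists and has constant
holomorphic sectional curvature $c\le0$. Then $A^2(M)$ separates points.
\end{theorem}

Together with \cite{HL1}, this gave them the following classification.

\begin{theorem}[Huang--Li]\label{class}
Under the same hypotheses, $c=-2/(n+1)$, and $M$ is biholomorphic to
$\BB^n\setminus E$ for a relatively closed pluripolar set $E\subset\BB^n$.
\end{theorem}

Ebenfelt, Treuer and Xiao \cite{ETX1} treated negative curvature without
pseudoconvexity, assuming point separation. The extensions to other model
domains in \cite{ETX2,Yu} take point separation from \cite{HL2}.

The proof of Theorem \ref{main} in \cite{HL2} has three parts. A map from $M$
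to the model space is obtained from Calabi's rigidity and extension theorems
\cite{Ca} in infinite-dimensional projective space. A strictly
plurisubharmonic function that is bounded above is then constructed; for $c=0$
this takes an explicit orthonormal basis and a uniqueness theorem for the
moment problem. Finally, $\dbar$-equations are solved on an exhaustion of $M$,
and two normal family limits are taken.

Here the map comes from differentiating the Bergman kernel once. For $c<0$ we
apply the textbook $L^2$ estimate on $M$ itself, and no limit form has to be
extracted. For $c=0$ we solve no $\dbar$-equation, and the argument proves more.

\begin{theorem}\label{flat}
No complex manifold of dimension $n\ge1$ has a flat Bergman metric.
\end{theorem}

This was known when $A^2(M)$ separates points (Huang, Li and Treuer
\cite{HL1}), and when $M$ is Stein \cite{HL2}.\footnote{One arXiv version of
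\cite{HL1} omits the separation hypothesis, regarding it as automatic. The
result is quoted with that hypothesis in \cite{HL2}, whose examples in positive
curvature show that constant curvature alone does not imply it.}

Several ingredients are borrowed. The map in Lemma \ref{kernel} is Bergman's
representative map, and the lemma adapts to manifolds arguments used for
bounded domains by Lu, by Dong and Wong, and by Mok \cite{Mo}. Weights with
logarithmic poles are a standard device; see \cite{CZ} for Bergman metrics on
Stein manifolds, and \cite[\S3]{HL2} for the regularized weight used below. The
Gaussian measure of Section \ref{secflat} and the bound \eqref{bound} come from
the flat case in \cite{HL1} and \cite[\S4]{HL2}. The new step is to notice that
the function $h$ in \eqref{bound}, being bounded, multiplies $A^2(M)$ into
itself. It therefore descends to an entire function that decays at infinity.

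Theorem \ref{main} follows from Lemma \ref{kernel}, Proposition \ref{sep} and
Theorem \ref{flat}. We also include a short deduction of Theorem \ref{class}.
No result of \cite{HL1} or \cite{HL2} is used in the proofs.

\section{Preliminaries}

For $(n,0)$-forms $s,t$, put $(s,t)=2^{-n}i^{n^2}\int_M s\wedge\overline t$ and
$|s|^2=2^{-n}i^{n^2}s\wedge\overline s$. Thus
$|dz_1\wedge\dots\wedge dz_n|^2$ is Lebesgue measure $dV$. On $\CC^n$ we write
$\ip zw=\sum z_j\overline{w_j}$.

The Bergman kernel is $K(x,y)=\sum_j s_j(x)\overline{s_j(y)}$, where $\{s_j\}$
is an orthonormal basis of $A^2(M)$. The Bergman metric exists when $K(x,x)>0$
and $\omega=i\partial\dbar\log K(x,x)$, computed in local coordinates, is
positive definite. If $\phi$ is a holomorphic $n$-form near $y$ with
$\phi(y)\ne0$, then $k_y:=K(\cdot,y)/\overline{\phi(y)}$ lies in $A^2(M)$, and
the reproducing property reads
\begin{equation}\label{rep}
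(s,k_y)=(s/\phi)(y),\qquad s\in A^2(M).
\end{equation}

Given $c\le0$, set
\[
\kappa(t)=e^t\quad\text{if }c=0,\qquad\qquad
\kappa(t)=(1-t)^{-\lambda},\ \ \lambda=-2/c,\quad\text{if }c<0 .
\]
We use the classical local description of complex space forms \cite{Bo}. Near
any point $p$, a real-analytic K\"ahler metric of constant holomorphic sectional
curvature $c$ equals $i\partial\dbar\log\kappa(|F|^2)$ for some holomorphic
chart $F$ with $F(p)=0$.

\begin{lemma}\label{kernel}
Let the Bergman metric of a complex manifold $M$ have constant holomorphic
sectional curvature $c\le0$, and let $p\in M$. There are $\phi\in A^2(M)$ with
$\phi(p)\neq0$ and a locally biholomorphic map $F$ from $M'=\{\phi\ne0\}$ to
$\CC^n$, with $F(p)=0$, such that
\begin{equation}\label{formula}
K(x,y)=\phi(x)\overline{\phi(y)}\,\kappa\big(\ip{F(x)}{F(y)}\big),
\qquad x,y\in M'.
\end{equation}
If $c<0$, then $M'=M$ and $|F|<1$.
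\end{lemma}

\begin{proof}
Take a chart $F$ as above, mapping a neighborhood $U$ of $p$ onto a small ball.
The two potentials of $\omega$ differ by a pluriharmonic function, so
$K(x,x)=|\phi(x)|^2\kappa(|F(x)|^2)$ for a zero-free holomorphic $n$-form
$\phi$ on $U$. Polarization gives \eqref{formula} on $U\times U$.

The form $k_y$ is holomorphic on all of $M$ and depends antiholomorphically on
$w=F(y)$. On $U$ it equals $\phi\,\kappa(\ip Fw)$, so there
\[
k_p=\phi,\qquad
\frac{\partial k_y}{\partial\overline{w_j}}\Big|_{w=0}=\kappa'(0)\,F_j\,\phi .
\]
Hence $\phi$ extends to an element of $A^2(M)$, and $F$ extends holomorphically
to the connected dense open set $M'$.

The function $\rho(x)=K(x,x)/|\phi(x)|^2$ is positive and real-analytic on
$M'$. The identity $|F|^2=\log\rho$ (if $c=0$), or
$|F|^2=1-\rho^{-1/\lambda}$ (if $c<0$), holds on $U$ and hence on $M'$. In
particular $|F|<1$ if $c<0$. Both sides of \eqref{formula} are thus defined on
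$M'\times M'$, and they agree by the identity theorem. It follows that
$\omega=i\partial\dbar\log\kappa(|F|^2)$ on $M'$. As $\omega>0$, the map $F$ is
locally biholomorphic.

If $c<0$, the bounded map $F$ extends to $M$ by Riemann's theorem, and $|F|<1$
on $M$ by the maximum principle. By continuity,
$|\phi(x)|^2=(1-|F(x)|^2)^\lambda K(x,x)>0$ on $M$, so $M'=M$.
\end{proof}

\section{Constant negative holomorphic sectional curvature}

\begin{proposition}\label{sep}
Theorem \ref{main} holds when $c<0$.
\end{proposition}

We need the standard $L^2$ estimate (H\"ormander \cite{Ho}; in this form,
Demailly \cite[Th\'eor\`eme 4.1]{De}).

\begin{quote}\itshape
Let $\theta$ be a K\"ahler form, not necessarily complete, on a Stein manifold
$M$. Let $\psi$ be a smooth real function with $i\partial\dbar\psi\ge\theta$.
For every smooth, compactly supported, $\dbar$-closed $(n,1)$-form $v$, there is
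an $(n,0)$-form $u$ with $\dbar u=v$ and
\[
\int_M|u|^2e^{-\psi}\le\int_M|v|_\theta^2\,e^{-\psi}\,dV_\theta .
\]
\end{quote}

\begin{proof}[Proof of Proposition \ref{sep}]
Let $p\ne q$, and take $\phi$ and $F\colon M\to\BB^n$ from Lemma \ref{kernel}.
The forms $F_j\phi$ lie in $A^2(M)$ and vanish at $p$. If $F(q)\ne0$, one of
them is nonzero at $q$, and we are done.

Suppose that $F(q)=0$. Choose disjoint neighborhoods $U_p$ of $p$ and $U_q$ of
$q$, each mapped biholomorphically by $F$ onto a ball $\{|z|<2r\}$. Choose
$\chi\in C_c^\infty(U_q)$ equal to $1$ on $U_q\cap\{|F|<r\}$. For $0<\e<1$,
apply the $L^2$ estimate with
\[
\theta=i\partial\dbar|F|^2,\qquad \psi=|F|^2+n\log(|F|^2+\e),\qquad
v=\dbar(\chi\phi).
\]
Since $|F|\ge r$ on the support of $v$, and $|F|<1$ on $M$, we obtain $u_\e$
with
\begin{equation}\label{est}
\dbar u_\e=v,\qquad \int_M\frac{|u_\e|^2}{(|F|^2+\e)^n}\le C,
\end{equation}
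where $C$ does not depend on $\e$. The denominator is less than $2^n$, so
$s_\e:=\chi\phi-u_\e$ belongs to $A^2(M)$.

In the chart $z=F$ at either $p$ or $q$, we have
$u_\e=g\,dz_1\wedge\dots\wedge dz_n$ with $g$ holomorphic for $|z|<r$. The
sub-mean value inequality on spheres and \eqref{est} give
\[
|g(0)|^2\int_{|z|<r}\frac{dV}{(|z|^2+\e)^n}\le C .
\]
This integral tends to infinity as $\e\to0$, so $u_\e(p)\to0$ and
$u_\e(q)\to0$. Hence $f_\e=s_\e/\phi$ satisfies $f_\e(p)\to0$ and
$f_\e(q)\to1$. For small $\e$, the form $s_\e-f_\e(p)\phi\in A^2(M)$ vanishes
at $p$ but not at $q$.
\end{proof}

The rest of this section is not needed for Theorem \ref{main}. It uses two
facts from pluripotential theory.
\begin{itemize}
\item[(a)] If the Bergman kernel $K_D(z,z)$ of a bounded pseudoconvex domain
$D\subset\CC^n$ is bounded near $w\in\partial D$, then $U\setminus D$ is
pluripolar for some neighborhood $U$ of $w$ \cite[Lemma 11]{PZ}.
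\item[(b)] Square-integrable holomorphic functions extend across relatively
closed pluripolar sets \cite[Lemma 1]{Ir}.
\end{itemize}
Fact (a) plays the same role in \cite{HL1}. For the passage from orthogonality
of monomials to rotational symmetry, compare \cite{GT}.

\begin{proof}[Proof of Theorem \ref{class} for $c<0$]
If $F(x)=F(y)$, then $k_x=k_y$ by \eqref{formula}, so $x=y$ by \eqref{rep} and
Proposition \ref{sep}. We may thus identify $M$ with a pseudoconvex domain
$D\subset\BB^n$ containing $0$, and write $\phi=h\,dz_1\wedge\dots\wedge dz_n$.
For the finite measure $\nu=\mathbf 1_D|h|^2dV$, formula \eqref{rep} gives
\[
\int\kappa(\ip za)\,\kappa(\ip bz)\,d\nu(z)=(k_a,k_b)=\kappa(\ip ba),
\qquad a,b\in D .
\]
Expand in powers of $\overline a$ and $b$ at $0$. All Taylor coefficients of
$\kappa$ are positive, so $\int z^\alpha\overline z^\beta d\nu=0$ for
$\alpha\ne\beta$. By the Stone--Weierstrass theorem, $\nu$ is invariant under
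$z\mapsto e^{it}z$. On each complex line through $0$, the harmonic function
$\log|h|$ is therefore radial near $0$, and hence constant. Thus $h$ is
constant on $D$.

Now $K_D(z,z)=|h|^2(1-|z|^2)^{-\lambda}$ is bounded near each point of
$\BB^n\cap\partial D$. By (a), each such point has a neighborhood $U$ with
$U\setminus D$ pluripolar; in particular $U\subset\overline D$. So
$\BB^n\cap\overline D$ is open and closed in $\BB^n$, and equals $\BB^n$.
Consequently $E=\BB^n\setminus D$ is locally pluripolar, hence pluripolar by
Josefson's theorem \cite{Jo}. By (b), $K_D=K_{\BB^n}$ on $D$. Therefore
$\lambda=n+1$, that is, $c=-2/(n+1)$.
\end{proof}

\section{Flat Bergman metrics}\label{secflat}

In this section $M$ need not be Stein.

\begin{proof}[Proof of Theorem \ref{flat}]
Suppose that the Bergman metric of $M$ is flat, and take $\phi$, $M'$ and $F$
from Lemma \ref{kernel}. The set $M\setminus M'$ has measure zero. Let $\nu$ be
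the image under $F$ of the measure $|\phi|^2$. For $y\in M'$ and $a=F(y)$ we
have $k_y=\phi\,e^{\ip Fa}$ on $M'$, so \eqref{rep} gives
\[
\int_{\CC^n}e^{2\operatorname{Re}\ip za}\,d\nu(z)=(k_y,k_y)=e^{|a|^2}.
\]
Completing the square shows that the Gaussian measure $\pi^{-n}e^{-|z|^2}dV$
satisfies the same identity. The Laplace transforms of these two measures on
$\mathbb R^{2n}$ are thus finite and equal on a ball about $0$. They extend
holomorphically to the tube over that ball and agree there, so the Fourier
transforms agree. Hence $\nu=\pi^{-n}e^{-|z|^2}dV$. In particular, $F(M')$ is
dense in $\CC^n$.

Write $\phi=h\,dF_1\wedge\dots\wedge dF_n$, with $h$ holomorphic and zero-free
on $M'$. If $G$ is a local inverse of $F$ and $B$ is a ball in its domain, then
\[
\int_B|h\circ G|^2\,dV=\int_{G(B)}|\phi|^2\le\nu(B).
\]
Shrinking $B$ to a point yields
\begin{equation}\label{bound}
|h|^2\le\pi^{-n}e^{-|F|^2}\qquad\text{on }M'.
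\end{equation}

So $h$ is bounded. It extends holomorphically to $M$ by Riemann's theorem, and
$h\phi\in A^2(M)$. Applying \eqref{rep} to $h\phi$, we find for $y\in M'$ that
\[
h(y)=(h\phi,k_y)=H(F(y)),\qquad\text{where}\quad
H(w)=\int_{M'}h\,e^{\ip wF}\,|\phi|^2 .
\]
The function $H$ is entire, because $h$ is bounded and $e^{R|z|}$ is
$\nu$-integrable for every $R$. By \eqref{bound},
$|H(w)|^2\le\pi^{-n}e^{-|w|^2}$ on the dense set $F(M')$, and hence on all of
$\CC^n$. Liouville's theorem gives $H\equiv0$. This is impossible, since $h$
has no zeros on $M'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{class}]
Theorem \ref{flat} excludes $c=0$, and both statements were proved for $c<0$ in
Section 3.
\end{proof}

\end{document}
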